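# A short proof of the hydrodynamic limit for the active exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erignoux derived the hydrodynamic equation of the two-dimensional active exclusion process by the non-gradient method of Varadhan and Quastel. We give a much shorter proof of the same theorem. We pass to the limit in all rescaled currents at once, and identify the limit afterwards, one macroscopic point at a time. At such a point the limit is a bounded linear functional on the flows seen from one tagged particle. Its values on gradients and on local divergence-free flows are explicit, and these two classes span a dense subspace.

## 1. Introduction

### 1.1. The model and the theorem

Let $\mathbb S=\mathbb R/2\pi\mathbb Z$, $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ and $\mathbb T_N^2=(\mathbb Z/N\mathbb Z)^2$. In a configuration $\hat\eta$, each site $x\in\mathbb T_N^2$ is empty ($\eta_x=0$) or carries one particle ($\eta_x=1$) with an angle $\theta_x\in\mathbb S$. For a nearest-neighbour bond $b$, let $\sigma_b$ exchange the states of the two ends of $b$ if exactly one of them is empty, and do nothing otherwise. Put $D_bf=f\circ\sigma_b-f$.

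Fix $\lambda,\beta\ge0$ and $T>0$, and let $\vec\lambda(\theta)=(\lambda_1(\theta),\lambda_2(\theta))=\lambda(\cos\theta,\sin\theta)$. For $N>\lambda$, the active exclusion process has generator $L_N=N^2L+NL^a+L^g$, where

$$Lf=\sum_bD_bf,\qquad L^af=\sum_x\sum_{|e|=1}\big(e\cdot\vec\lambda(\theta_x)\big)\,\eta_x\,D_{\{x,x+e\}}f,$$

$$L^gf=\sum_x\eta_x\int_{\mathbb S}c_x(\theta,\hat\eta)\big[f(\hat\eta^{x,\theta})-f(\hat\eta)\big]\,d\theta .$$

Here $\hat\eta^{x,\theta}$ is $\hat\eta$ with $\theta_x$ reset to $\theta$, and $c_x(\cdot,\hat\eta)$ is the probability density proportional to $\exp\big(\beta\sum_{y\sim x}\eta_y\cos(\theta_y-\theta)\big)$.

Let $\hat\zeta\ge0$ be continuous on $\mathbb T^2\times\mathbb S$, with $\int\hat\zeta(u,\theta)\,d\theta<1$ for all $u$. Initially the sites are independent, and $x$ carries a particle with angle in $d\theta$ with probability $\hat\zeta(x/N,\theta)\,d\theta$. Let $Q^N$ be the law, on the Skorokhod space of measure-valued paths on $[0,T]$, of

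$$\pi^N_t=N^{-2}\sum_x\eta_x(t)\,\delta_{(x/N,\theta_x(t))}.$$

For a measure $\hat\alpha$ on $\mathbb S$ of mass $\alpha\le1$, let $E_{\hat\alpha}$ be the expectation under which each site independently carries a particle with angle in $d\theta$ with probability $\hat\alpha(d\theta)$. Put

$$\Gamma(\hat\alpha)(d\theta)=\alpha\,E_{\hat\alpha}[c_0(\theta,\cdot)]\,d\theta-\hat\alpha(d\theta).$$

Let $d_s$ be the self-diffusion coefficient of symmetric simple exclusion on $\mathbb Z^2$. It is normalised by the variational formula (12) below, as in [E, Appendix B]. Thus $d_s(0)=1$, and each coordinate of a tagged particle has asymptotic variance $2d_st$.

We write $\iint$ for integration over $[0,T]\times\mathbb T^2$ and $L^2$ for $L^2([0,T]\times\mathbb T^2)$. The operators $\nabla$, $\Delta$ and $\partial_i$ act on $u$.

**Theorem.** *The sequence $(Q^N)$ is relatively compact. Under every limit point, almost surely:*

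*(i) $\pi_0=\hat\zeta(u,\theta)\,du\,d\theta$.*

*(ii) For every $t$, $\pi_t=\hat\rho_t(u,d\theta)\,du$, where $\hat\rho_t(u,\cdot)$ has mass $\rho_t(u)\le1$. We write $\rho^\omega=\int\omega\,d\hat\rho$.*

*(iii) $\nabla\rho\in L^2$.*

*(iv) For every $H\in C^{1,2,1}([0,T]\times\mathbb T^2\times\mathbb S)$,*

$$\langle\pi_T,H_T\rangle-\langle\pi_0,H_0\rangle=\int_0^T\big\langle\pi_t,\ \partial_tH+d_s(\rho)\Delta H+B\cdot\nabla H\big\rangle\,dt+\iint\!\int_{\mathbb S}H\,d\Gamma(\hat\rho),\tag{1}$$

*where, on $\{\rho>0\}$,*

$$B=\Big(d_s'(\rho)-\frac{1-d_s(\rho)}{\rho}\Big)\nabla\rho+2\,\frac{1-\rho-d_s(\rho)}{\rho}\,\rho^{\vec\lambda}+2d_s(\rho)\vec\lambda(\theta).$$

*(v) The path $t\mapsto\pi_t$ is continuous, $\rho\le1-c_*$ for a constant $c_*=c_*(\lambda,T,\hat\zeta)>0$, and $\nabla\rho^\omega\in L^2$ for every trigonometric polynomial $\omega$.*

Relative compactness together with (i)–(iv) is the main theorem of Erignoux [E]. Item (v) is a by-product of our proof.

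### 1.2. Previous work and what is new

The proof in [E] takes more than a hundred pages. It extends Quastel's theorem for coloured exclusion [Q] and uses Varadhan's non-gradient method [V], [KL, Ch. 7]. The later results for related active models [MEJB, Li] follow the same scheme. Bannai and Sasada [BS] prove its closed-form decomposition for a general class of models. Funaki, Gu and Wang [FGW] replace the scheme by quantitative homogenization, for one species with non-degenerate exchange rates. That setting does not include the present model. I know of no proof of the theorem by a route other than that of [E].

The contribution of this paper is the proof. It does not use the following parts of [E]:

- the spectral gap for particles with angles;
- the classification of translation-invariant closed forms;
- central limit variances under canonical measures;
- correctors chosen uniformly in the density;
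- the non-gradient two-block estimate;
- the cut-offs and microscopic estimates for full clusters.

These steps disappear because correctors are chosen only after the limit $N\to\infty$, at a single point $(t,u)$. There the density is a fixed number, and the angular test function can be centred. What remains is a density statement for one tagged particle in a Bernoulli environment, without angles (Proposition 5). We prove it directly.

Several ideas are borrowed. Lemma 1 and the supremum argument in Section 5 are forms of the usual entropy and energy estimates [KL]. Section 4 is a version of the block estimates of [GPV]. That centred colours lead to the tagged particle is due to Quastel [Q]. Identifying a weak limit by testing it against divergence-free fields is the method of two-scale convergence [N, A]. Proposition 5 is a close relative of the approximation results of Landim, Olla and Varadhan [LOV2], and the decomposition by degree in its proof comes from that line of work.

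Apart from textbook probability and analysis, we quote only two facts, both about $d_s$. The first is the variational formula (12) [KV, S]. The second is that $d_s\in C^1([0,1])$ [LOV1]. This is needed to state (1), and is used only in the last integration by parts.

## 2. The basic estimate and tightness

**Notation.** We extend configurations periodically to $\mathbb Z^2$. The space of configurations on $\mathbb Z^2$ is compact, and each $\sigma_b$ is a continuous involution of it. Put $(\tau_x\hat\eta)_y=\hat\eta_{x+y}$, $\tau_xf=f\circ\tau_x$, $b_i=\{0,e_i\}$ and $\eta_x^\omega=\eta_x\omega(\theta_x)$. From now on $\omega$ is a real trigonometric polynomial, and $N$ is large.

Call a function $\psi$ *$b$-odd* if $\psi\circ\sigma_b=-\psi$, and *odd* if this holds for some bond $b$. Bounded odd functions have mean zero under every $E_{\hat\alpha}$. We use three vector spaces, each of countable dimension:

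- $\mathcal A$, the algebra generated by the constants and all $\eta_x^\omega$;
- $\mathcal V$, the linear span of the odd functions in $\mathcal A$;
- $\mathcal G$, the functions $G(t,u)$ that are polynomials in $t$ and trigonometric polynomials in $u$.

The algebra $\mathcal A$ is stable under $\tau_x$ and $D_b$. By Stone–Weierstrass it is dense in the continuous functions. Define

$$Z^N_\psi(G)=\int_0^TN^{-2}\sum_xG(t,x/N)\,\tau_x\psi(\hat\eta_t)\,dt .$$

**Lemma 1.** *There is a constant $K$ with the following property. For $k\le m$ and each bond $b$ of $\mathbb T_N^2$, let $A_b^k(t,\hat\eta)$ be bounded, measurable and $b$-odd. Then*

$$\mathbb E\max_{k\le m}N^{-2}\int_0^T\sum_b\Big(NA_b^k-\tfrac12(A_b^k)^2\Big)(t,\hat\eta_t)\,dt\le K+N^{-2}\log m.\tag{2}$$

*Proof.* Let $\mu$ be the product measure with density $1/2$ and uniform angles. Let $\mathbb P^0$ be the law of the process with $\lambda=\beta=0$ started from $\mu$, and let $L_N^0$ be its generator.

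The entropy of our process relative to $\mathbb P^0$ is at most $KN^2$. Indeed, the initial density is at most $C^{N^2}$. By Girsanov's formula, multiplying a rate by $r$ costs $r\log r-r+1\le(r-1)^2$ per unit of rate and time. Displacements have total rate at most $4N^4$ and $|r-1|\le\lambda/N$. Angle updates have total rate at most $N^2$ and bounded $r$.

Let $A$ be $b$-odd and $f\in L^2(\mu)$. Since $\sigma_b$ preserves $\mu$,

$$N\mu(Af^2)=-\tfrac N2\,\mu\big(A\,(f+f\circ\sigma_b)\,D_bf\big)\le\tfrac{N^2}2\,\mu\big((D_bf)^2\big)+\tfrac12\,\mu(A^2f^2).$$

Also $\mu(fLf)=-\frac12\sum_b\mu((D_bf)^2)$, and the uniform angle updates preserve $\mu$. Hence $V_t=\sum_b(NA_b^k-\frac12(A_b^k)^2)$ satisfies $\mu\big(f(L_N^0+V_t)f\big)\le0$.

The Feynman–Kac evolution with potential $V_t$ is therefore a contraction of $L^2(\mu)$, so $\mathbb E^0\exp\int_0^TV_t(\hat\eta_t)\,dt\le1$. Now apply the entropy inequality and $e^{\max_kx_k}\le\sum_ke^{x_k}$. ∎

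Let $\psi$ be any bounded $b$-odd function of the configuration on the torus. Taking $A_{b+x}=\pm G(t,x/N)\tau_x\psi$ in (2) and using homogeneity gives

$$\mathbb E\,\big|NZ^N_\psi(G)\big|\le C\,\|G\|_\infty\|\psi\|_\infty .\tag{3}$$

**The currents.** Define

$$j_i^\omega=\eta_0^\omega(1-\eta_{e_i})-\eta_{e_i}^\omega(1-\eta_0),\qquad r_i^\omega=\eta_0^{\omega\lambda_i}(1-\eta_{e_i})+\eta_{e_i}^{\omega\lambda_i}(1-\eta_0),\qquad\gamma^\omega=L^g\eta_0^\omega .$$

The function $j_i^\omega$ is $b_i$-odd. Let $H=G\omega$ with $G\in\mathcal G$, and put $\partial_i^NG(u)=N[G(u+e_i/N)-G(u)]$. Dynkin's formula and a summation by parts give

$$d\langle\pi_t^N,H_t\rangle=\Big\{\langle\pi^N_t,\partial_tH_t\rangle+N^{-2}\sum_x\Big[\sum_i\partial_i^NG\,\tau_x(Nj_i^\omega+r_i^\omega)+G\,\tau_x\gamma^\omega\Big]\Big\}dt+dM_t,\tag{4}$$

where $G$ and $\partial_i^NG$ are evaluated at $(t,x/N)$. The martingale $M$ has jumps of size $O(N^{-3})$ at rate $O(N^4)$, and of size $O(N^{-2})$ at rate $O(N^2)$. So $\mathbb E\sup_tM_t^2=O(N^{-2})$.

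We will also use that

$$g-\tau_{e_i}g\in\mathcal V\qquad\text{for }g=\eta_0\text{ and for }g=h^\omega:=\eta_0^\omega(1-\eta_{e_1}).\tag{5}$$

For $g=\eta_0$ the difference is $j_i^1$. For the second case, note that $\eta_0^\omega(\eta_y-\eta_{y'})$ is odd whenever $\{y,y'\}$ is a bond avoiding $0$. Since $\mathbb Z^2\setminus\{0\}$ is connected, the four functions $\eta_0^\omega(1-\eta_e)$, $|e|=1$, agree modulo $\mathcal V$. Hence $h^\omega-\tau_{e_i}h^\omega$ equals $j_i^\omega$ modulo $\mathcal V$.

**Tightness.** The time integral of the $j$-term in (4) has the form $I_t=\int_0^tN^{-1}\sum_bA_b\,ds$, with $A_b$ $b$-odd and bounded uniformly in $N$. Apply (2) to the $O(N^4)$ families $\pm\delta^{-1/2}\mathbf 1_{[s,t]}A$, where $s,t\in N^{-2}\mathbb Z\cap[0,T]$ and $0\le t-s\le\delta$. Their quadratic terms in (2) are bounded by a constant, and $I$ is $CN$-Lipschitz. Hence

$$\limsup_N\ \mathbb E\sup_{|t-s|\le\delta}|I_t-I_s|\le C\sqrt\delta .$$

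The other drift terms in (4) are bounded. The measures $\pi_t^N$ lie in a compact set, and the functions $G\omega$ span a dense subspace of the continuous functions. So $(Q^N)$ is tight, and its limit points live on continuous paths.

Item (i) is the law of large numbers. Since $\eta_x\le1$, the spatial marginal of $\pi_t$ is at most Lebesgue measure. Disintegration gives (ii), with a jointly measurable version of $\hat\rho$.

**The limit objects.** Fix a limit point $Q^*$. Let $\bar\mu_N$ be the law of $\tau_x\hat\eta_t$ with $(t,x)$ uniform in $[0,T]\times\mathbb T_N^2$. Pass to a subsequence along which $Q^N\to Q^*$ and $\bar\mu_N$ converges weakly to some $\bar\mu$.

By (3), we may also assume that $\pi^N$ and the variables $NZ_\psi^N(G)$ converge jointly in law, for $\psi$ and $G$ in countable bases of $\mathcal V$ and $\mathcal G$. By Skorokhod's representation we may realise the processes on one probability space so that, almost surely,

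$$\pi^N\to\pi,\qquad NZ_\psi^N(G)\to Y_\psi(G)\quad\text{for all }\psi\in\mathcal V,\ G\in\mathcal G.\tag{6}$$

The limit $Y$ is bilinear. Our task is to compute $Y_{j_i^\omega}$.

## 3. The density stays away from one

**Lemma 2.** *Almost surely, for every $t$, $\rho_t\le1-c_*$ almost everywhere.*

*Proof.* Take $\omega=1$ in (4). Then $j_i^1=\eta_0-\eta_{e_i}$ allows a second summation by parts, $\gamma^1=0$, and $|r_i^1|\le\lambda(2-\eta_0-\eta_{e_i})$. So in the limit $v=1-\rho$ satisfies

$$\Big|\langle v_{t_2}-v_{t_1},G\rangle-\int_{t_1}^{t_2}\langle v_t,\Delta G\rangle\,dt\Big|\le3\lambda\int_{t_1}^{t_2}\langle v_t,|\nabla G|\rangle\,dt\tag{7}$$

for all $t_1<t_2$ and, by density, all $G\in C^2(\mathbb T^2)$.

Extend $v$ periodically and let $p_s(y)=(4\pi s)^{-1}e^{-|y|^2/4s}$. Fix $t>0$ and $u$. Put $\vartheta(s)=t-s-\frac23s^{3/2}$, let $s_0\in(0,T]$ be the zero of $\vartheta$, and set $U(s)=(p_s*v_{\vartheta(s)})(u)$ for $0<s\le s_0$.

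Apply (7) to the periodisation of $p_s(u-\cdot)$, and use $\partial_sp_s=\Delta p_s$. This shows that $U$ is locally Lipschitz and that, almost everywhere,

$$U'(s)\le\Big[\big(-\sqrt s\,\Delta p_s+3\lambda(1+\sqrt s)\,|\nabla p_s|\big)*v_{\vartheta(s)}\Big](u).$$

With $z=|y|/2s$ we have $|\nabla p_s|=zp_s$ and $\Delta p_s=(z^2-1/s)p_s$. Maximising over $z$, the kernel above satisfies

$$\big(s^{-1/2}-\sqrt s\,z^2+3\lambda(1+\sqrt s)z\big)p_s\le Cs^{-1/2}p_s,\qquad C=C(\lambda,T).$$

Thus $U'\le Cs^{-1/2}U$, and

$$U(s)\ge e^{-2C\sqrt T}U(s_0)\ge e^{-2C\sqrt T}\min v_0=:c_*>0 .$$

As $s\to0$, $p_s*v_{\vartheta(s)}$ converges weakly to $v_t$. Hence $v_t\ge c_*$. ∎

## 4. Local equilibrium

**Lemma 3.** *For every continuous local $\psi$ and every continuous $G$, $Z_\psi^N(G)\to\iint G\,E_{\hat\rho}\psi$ in probability.*

*Proof.* Let $[g]_\ell$ be the average of $\tau_xg$ over $|x|_\infty\le\ell$, and put $n=\lfloor N/\ell\rfloor$. For uniformly bounded families of functions $X,X'$ indexed by $(\ell,N)$, write $X\approx X'$ if

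$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\bar\mu_N(|X-X'|)=0 .$$

Call $X$ *slow* if $\tau_zX\approx X$ uniformly in $|z|_\infty\le n$. Lipschitz functions of slow families are slow. Since $\bar\mu_N$ is translation invariant, slowness is also preserved by $\approx$. If $[g]_\ell$ is slow, averaging over $z$ gives $[g]_\ell\approx[g]_n$.

*Step 1: $[g]_\ell$ is slow for the functions $g$ in (5).* Put $R(z)=\bar\mu_N(g\,\tau_zg)$. By (5), $R(z+e_i)-R(z)$ is a sum of a fixed number of terms $\bar\mu_N(g\,\tau_z\psi)$, with $\psi$ odd and local.

There is a constant $r_0$ such that, for $r_0<|z|_\infty\le N/3$, the bond of $\tau_z\psi$ avoids the support of $g$. Then $g\,\tau_z\psi$ is odd, and (3) gives $|R(z+e_i)-R(z)|\le C/N$. Hence $R$ oscillates by at most $C/\ell$ on the annulus $r_0<|z|_\infty\le2n$. For $|z|_\infty\le n$ and large $N$,

$$\bar\mu_N\big(([g]_\ell-\tau_z[g]_\ell)^2\big)=\frac{2}{(2\ell+1)^4}\sum_{|y|_\infty,|y'|_\infty\le\ell}\big(R(y-y')-R(z+y-y')\big)\le\frac C\ell ,$$

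because only a fraction $O(\ell^{-2})$ of the terms have an argument outside the annulus.

In particular $[\eta_0]_\ell\approx[\eta_0]_n$. Lemma 2 then gives

$$1-[\eta_0]_\ell\approx\max\big(c_*,\,1-[\eta_0]_\ell\big).\tag{8}$$

*Step 2: $\bar\mu$ is exchangeable.* By (3), $\bar\mu(D_bf)=0$ for all $f\in\mathcal A$, so every $\sigma_b$ preserves $\bar\mu$. By (8), $\bar\mu$-almost every configuration has at least two empty sites.

In such a configuration, two adjacent particles can be exchanged by finitely many moves $\sigma_b$. First bring two holes to the other two corners of a unit square containing the pair, without moving the pair. This is possible because the complement of the pair is connected. Then exchange the two particles by moving them round the square. Finally undo the first moves.

So the unconditional exchange of two neighbouring sites agrees, on each piece of a countable measurable partition of a set of full measure, with a fixed product of maps $\sigma_b$. Since this exchange is a bijection, it preserves $\bar\mu$. Thus $\bar\mu$ is exchangeable.

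By de Finetti's theorem, $\bar\mu$ is a mixture of i.i.d. laws. For $\psi=\prod_k\eta_{x_k}^{\omega_k}$ with distinct sites $x_k$, the law of large numbers gives

$$[\psi]_\ell\approx\prod_k[\eta_0^{\omega_k}]_\ell .\tag{9}$$

*Step 3: conclusion.* By (8) and (9),

$$[\eta_0^\omega]_\ell\approx[h^\omega]_\ell\big/\max(c_*,1-[\eta_0]_\ell).$$

So $[\eta_0^\omega]_\ell$ is slow by Step 1, and (9) becomes $[\psi]_\ell\approx\prod_k[\eta_0^{\omega_k}]_n$.

Since $G$ is continuous, replacing $\psi$ by $[\psi]_\ell$ changes $Z_\psi^N(G)$ by $o(1)$ as $N\to\infty$. As $N\to\infty$ and $x/N\to u$, the average $\tau_x[\eta_0^\omega]_n(\hat\eta_t)$ converges to the mean of $\rho_t^\omega$ over $u+[-1/\ell,1/\ell]^2$. As $\ell\to\infty$, this mean converges to $\rho_t^\omega(u)$ almost everywhere. Since $E_{\hat\rho}\psi=\prod_k\rho^{\omega_k}$, the lemma holds for these products. They span $\mathcal A$, which is dense. ∎

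## 5. Three rules for the limiting currents

For $g\in\mathcal A$, the mean $E_{\hat\rho}g$ is a polynomial in finitely many $\rho^\omega$. Its derivatives below are those given by the chain rule.

**Proposition 4.** *Almost surely the following holds. Each $Y_\psi$ is integration against a function $Y_\psi(t,u)\in L^2$, and $\nabla\rho^\omega\in L^2$ for each $\omega$. For all $(t,u)$ outside one null set, the map $\psi\mapsto Y_\psi(t,u)$ is linear on $\mathcal V$, satisfies $Y_{\tau_x\psi}=Y_\psi$, and obeys three rules.*

**(R1)** *If $g_1,g_2\in\mathcal A$ and $\psi=\sum_i(g_i-\tau_{e_i}g_i)$ belongs to $\mathcal V$, then $Y_\psi=-\sum_i\partial_iE_{\hat\rho}g_i$.*

**(R2)** *If $F\in\mathcal A$, then $Y_{LF}=-E_{\hat\rho}L^aF$.*

**(R3)** *There is a number $\mathcal E(t,u)<\infty$ such that $Y_{\psi_1+\psi_2}^2\le2\mathcal E\,E_{\hat\rho}(\psi_1^2+\psi_2^2)$ whenever $\psi_i\in\mathcal A$ is $b_i$-odd for $i=1,2$.*

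*Proof.* We first prove (R1) and (R2) against a test function $G\in\mathcal G$.

For (R1), summation by parts gives $NZ_\psi^N(G)=\sum_iZ^N_{g_i}(\partial_iG)+O(1/N)$. By Lemma 3,

$$Y_\psi(G)=\sum_i\iint\partial_iG\,E_{\hat\rho}g_i .$$

Elements of $\mathcal V$ have mean zero, so this also gives $Y_{\psi-\tau_{e_i}\psi}=0$ for all $\psi\in\mathcal V$.

For (R2), note that $LF\in\mathcal V$, because $D_bF$ is $b$-odd. The process $N^{-3}\sum_xG(t,x/N)\tau_xF(\hat\eta_t)$ is $O(1/N)$, and it has jumps $O(N^{-3})$ at rate $O(N^4)$. So its Dynkin martingale vanishes, and Dynkin's formula gives

$$NZ^N_{LF}(G)+Z^N_{L^aF}(G)\to0\quad\text{in probability}.$$

Now apply Lemma 3.

For (R3), consider finite sums $\Psi=\sum_kG_k\psi^k$, where $G_k\in\mathcal G$ and each $\psi^k=(\psi_1^k,\psi_2^k)$ is a pair as in (R3). Write $Y_{\psi^k}$ for $Y_{\psi_1^k+\psi_2^k}$. In (2), take $A_{b_i+x}=\sum_kG_k(t,x/N)\tau_x\psi_i^k$. By (6) and Lemma 3, the expression being maximised converges in probability to

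$$S(\Psi)=\sum_kY_{\psi^k}(G_k)-\frac12\iint E_{\hat\rho}|\Psi|^2 .\tag{10}$$

By Fatou's lemma, $\mathbb E\max S(\Psi)\le K$ for any finite collection of sums $\Psi$ containing $0$. By monotone convergence, the same bound holds for the supremum over all rational combinations of a countable basis. By continuity on finite-dimensional subspaces, this is the supremum $S^*$ over all $\Psi$. So $S^*<\infty$ almost surely.

Taking a single term in (10) gives $Y_\psi(G)\le S^*+C_\psi\|G\|_{L^2}^2$. Hence $Y_\psi\in L^2$ by the Riesz theorem. By translation invariance and linearity, this holds for all $\psi\in\mathcal V$.

The bound $S(\Psi)\le S^*$ now extends to $G_k\in L^2$. Taking the $G_k$ to be the indicators of a partition yields

$$\iint\max_k\Big(Y_{\psi^k}-\tfrac12E_{\hat\rho}|\psi^k|^2\Big)\le S^*.$$

Fix versions of $Y_\psi(t,u)$ on a basis of $\mathcal V$ and extend linearly. By monotone convergence and continuity as before, the supremum over all pairs

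$$\mathcal E(t,u)=\sup_\psi\Big(Y_\psi-\tfrac12E_{\hat\rho}|\psi|^2\Big)$$

is integrable, hence finite almost everywhere. Optimising over scalar multiples of $\psi$ gives (R3).

Next apply the tested form of (R1) to (5). It shows that $\rho$ and $(1-\rho)\rho^\omega$ have gradients in $L^2$. Since $1-\rho\ge c_*$, so does $\rho^\omega$. Choose versions of $\nabla\rho^\omega$ that are linear in $\omega$.

Each instance of (R1), (R2) and translation invariance now holds almost everywhere. These identities are linear, and their data range over spaces of countable dimension. So a single exceptional set serves for all of them. ∎

This proves (iii) and completes (v). Because there is only one null set, at a given point $(t,u)$ we may now choose $\psi$ *depending on $\hat\rho_t(u)$*.

## 6. Flows seen from a tagged particle

This section involves no angles and no dynamics. Fix $0<\alpha<1$. Let $\nu_\alpha$ be the Bernoulli measure of density $\alpha$ on environments $\xi\in\{0,1\}^{\mathbb Z^2_*}$, where $\mathbb Z_*^2=\mathbb Z^2\setminus\{0\}$. Let $\mathcal C$ be the space of local functions of $\xi$. Here $b$ ranges over the bonds of $\mathbb Z^2_*$, and $\sigma_{xy}$ exchanges $\xi_x$ and $\xi_y$.

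Define a bijection $t_i$ of $\mathbb Z_*^2$ by $t_ix=x+e_i$, except that $t_i(-e_i)=e_i$. Put

$$(T_i\xi)_x=\xi_{t_ix},\qquad\chi_i=1-\xi_{e_i}.$$

The map $T_i$ preserves $\nu_\alpha$. When $\chi_i=1$, $T_i\xi$ is the environment seen after a particle at the origin jumps by $e_i$.

A *flow* is a family $\phi=(\phi_1,\phi_2,(\phi_b)_b)$ of functions of $\xi$ with $\phi_i=\chi_i\phi_i$ and $\phi_b\circ\sigma_b=-\phi_b$. It is *local* if all components are local and only finitely many are non-zero. Let $\mathcal H$ be the Hilbert space of flows of finite norm for

$$\langle\phi,\phi'\rangle_\alpha=\sum_i\nu_\alpha(\phi_i\phi_i')+\frac12\sum_b\nu_\alpha(\phi_b\phi_b').$$

For $f\in\mathcal C$, a local flow $\phi$ and $a\in\mathbb R^2$, define

$$\operatorname{grad}f=\big((\chi_i(f\circ T_i-f))_i,\ (D_bf)_b\big),\qquad\bar a=(a_1\chi_1,\,a_2\chi_2,\,0),$$

$$\operatorname{div}\phi=\sum_i(\phi_i-\phi_i\circ T_i^{-1})+\sum_b\phi_b .$$

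A change of variables gives

$$\langle\operatorname{grad}f,\phi\rangle_\alpha=-\nu_\alpha(f\operatorname{div}\phi).\tag{11}$$

In this notation, the variational formula for the self-diffusion coefficient [KV, S] reads

$$d_s(\alpha)\,|a|^2=\inf_{f\in\mathcal C}\|\bar a+\operatorname{grad}f\|_\alpha^2 .\tag{12}$$

Let $\mathcal Z$ be the space of *local* flows with $\operatorname{div}\phi=0$.

**Proposition 5.** *There is an orthogonal decomposition $\mathcal H=\overline{\operatorname{grad}\mathcal C}\oplus\overline{\mathcal Z}$.*

To prove it, we use the orthonormal basis

$$w_A=\prod_{x\in A}\frac{\xi_x-\alpha}{\sqrt{\alpha(1-\alpha)}},\qquad A\subset\mathbb Z_*^2\text{ finite}.$$

A formal series $F=\sum_AF(A)w_A$ is the same thing as a linear functional on $\mathcal C$. Put

$$\|F\|^2=\sum_AF(A)^2,\qquad\mathcal D(F)=\sum_b\|D_bF\|^2;$$

both may be infinite. Let $F_k$ be the part of $F$ of degree $|A|=k$.

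Composition with $\sigma_{xy}$ or $T_i$ permutes the $w_A$ and preserves degree. The product $\chi_iw_A$ is a combination of $w_{A\setminus\{e_i\}}$ and $w_{A\cup\{e_i\}}$. So $\operatorname{grad}F$ and (11) make sense for formal series, and $\mathcal D(F)=\sum_k\mathcal D(F_k)$.

**Lemma 6.** *Let $F=F_k$ be a formal series of degree $k\ge1$. Then, with an absolute constant $C$,*

$$\|F\circ T_i-F\|^2\le Ck\,\mathcal D(F).\tag{13}$$

*Let $\Lambda=[-2R,2R]^2\cap\mathbb Z_*^2$ for an integer $R\ge k$, and let $m$ be the mean of $F(A)$ over the $k$-subsets of $\Lambda$. Then*

$$\sum_{A\subset\Lambda,\ |A|=k}(F(A)-m)^2\le CkR^2\,\mathcal D(F).\tag{14}$$

*Proof.* Let $\gamma$ be a simple path from $x$ to $y$ in $\mathbb Z_*^2$. Then $\sigma_{xy}$ is a product of the $\sigma_b$, $b\in\gamma$, each used at most twice. These maps act as isometries, so

$$\|F\circ\sigma_{xy}-F\|^2\le4|\gamma|\sum_{b\in\gamma}\|D_bF\|^2 .\tag{15}$$

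For (13), order $\mathbb Z_*^2$ lexicographically so that $t_i$ is the successor map. Turn $A$ into $t_iA$ by moving its $k$ points one at a time, largest first. Each step moves a point $x$ of the current set $A'$ to the vacant site $t_ix$. The pair $(A',x)$ determines $A$, because the points of $A'$ above $x$ are exactly those already moved. By Cauchy–Schwarz,

$$\|F\circ T_i-F\|^2\le k\sum_x\|F\circ\sigma_{x,t_ix}-F\|^2 .$$

Every pair $\{x,t_ix\}$ is a bond except $\{-e_i,e_i\}$. For that pair use (15), with a path of length four round the origin.

For (14), take two independent uniform $k$-subsets of $\Lambda$. Turn the first into the second by replacing the differing points one at a time, in uniformly random orders. There are at most $k$ steps. Given their number, symmetry shows that each step is uniform among the triples $(A,\ x\in A,\ y\in\Lambda\setminus A)$. By Cauchy–Schwarz,

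$$2\sum_{A}(F(A)-m)^2\le\frac{k}{|\Lambda|-k}\sum_{x,y\in\Lambda}\|F\circ\sigma_{xy}-F\|^2 .$$

Join $x$ to $y$ horizontally and then vertically, with a detour round the origin if necessary. These paths have length $O(R)$, and each bond lies on $O(R^3)$ of them. By (15), the last sum is at most $CR^4\mathcal D(F)$. Since $|\Lambda|-k\ge R^2$, (14) follows. ∎

*Proof of Proposition 5.* The two subspaces are orthogonal by (11). Let $U\in\mathcal H$ be orthogonal to $\mathcal Z$. We must show that $U\in\overline{\operatorname{grad}\mathcal C}$.

*Step 1: a formal potential.* Since $U\perp\mathcal Z$, the rule $\operatorname{div}\phi\mapsto-\langle U,\phi\rangle_\alpha$, for local $\phi$, defines a linear functional on a subspace of $\mathcal C$. Extend it linearly to $\mathcal C$, obtaining a formal series $F$.

By (11), $U$ and $\operatorname{grad}F$ have the same pairing with every local flow. Test with flows whose only non-zero component is $\phi_i=\chi_ig$ or $\phi_b=D_bg$, for $g\in\mathcal C$. This gives $U=\operatorname{grad}F$. In particular $\mathcal D(F)<\infty$, and $\operatorname{grad}F_k\in\mathcal H$ by (13).

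*Step 2: cut-off in degree.* Let $P_n$ multiply the part of degree $k$ by $(1-k/n)_+$. The flow $\operatorname{grad}P_nF$ has components $P_nU_b$ and $\chi_iP_nW$, where $W=F\circ T_i-F$. Note that $U_i=\chi_iW$.

Multiplication by $\chi_i$ is the sum of three contractions, which change the degree by $-1$, $0$ and $1$. The multipliers of $P_n$ at consecutive degrees differ by at most $1/n$, and they vanish from degree $n$ on. Hence, by (13),

$$\|\chi_iP_nW-P_nU_i\|^2\le\frac4{n^2}\sum_{k\le n}\|W_k\|^2\le\frac Cn\,\mathcal D(F).$$

So $\operatorname{grad}P_nF\to U$ in $\mathcal H$. It therefore suffices to treat $F=F_k$ with $k\ge1$ and $\mathcal D(F)<\infty$.

*Step 3: cut-off in space.* With $R$, $\Lambda$ and $m$ as in Lemma 6, define a local function $f_R$ of degree $k$ by

$$f_R(A)=\kappa(A)\,(F(A)-m),\qquad\kappa(A)=\min\Big\{1,\ \Big(2-\frac1R\max_{x\in A}|x|_\infty\Big)_+\Big\}.$$

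At most $4k$ bond exchanges change a given set $A$. Each changes $\kappa$ by at most $1/R$, and does so only if both sets lie in $\Lambda$. By (14),

$$\mathcal D(f_R)\le2\mathcal D(F)+\frac{8k}{R^2}\sum_{A\subset\Lambda,\ |A|=k}(F(A)-m)^2\le C_k\,\mathcal D(F).$$

By (13), $\operatorname{grad}f_R$ is bounded in $\mathcal H$. Each coefficient of each of its components equals that of $\operatorname{grad}F$ for large $R$, because $m$ cancels in differences. So $\operatorname{grad}f_R\to\operatorname{grad}F$ weakly. A closed subspace is weakly closed, which finishes the proof. ∎

Let $\Pi$ be the orthogonal projection onto $\overline{\mathcal Z}$. Proposition 5, formula (12) and polarisation give

$$\langle\bar a,\Pi\bar a'\rangle_\alpha=d_s(\alpha)\,a\cdot a',\qquad\langle\bar a,(1-\Pi)\bar a'\rangle_\alpha=\big(1-\alpha-d_s(\alpha)\big)\,a\cdot a'.\tag{16}$$

## 7. Identification of the current

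Define the total current $J^\omega=(J_1^\omega,J_2^\omega)$ by

$$J_i^\omega=Y_{j_i^\omega}+E_{\hat\rho}r_i^\omega=Y_{j_i^\omega}+2(1-\rho)\rho^{\omega\lambda_i}.$$

### 7.1. Centred test functions

Fix a point $(t,u)$ at which Proposition 4 holds and $\alpha=\rho_t(u)\in(0,1)$. Let $\omega$ satisfy $\rho_t^\omega(u)=0$. At this point put

$$p=\nabla\rho^\omega,\qquad q=\rho^{\omega\vec\lambda}.$$

Regard functions of $\xi$ as functions of $\hat\eta$ through $\xi=(\eta_x)_{x\ne0}$. Lift a local flow $\phi$ to

$$\phi^\omega=\sum_{b\not\ni0}\eta_0^\omega\phi_b-\sum_iD_{b_i}(\eta_0^\omega\phi_i)\in\mathcal V,$$

and put $y(\phi)=Y_{\phi^\omega}(t,u)$. The lift of $\bar e_i$ is $j_i^\omega$.

If $\varphi\in\mathcal C$ satisfies $\varphi=\chi_i\varphi$, then

$$(\eta_0^\omega\varphi)\circ\sigma_{b_i}=\tau_{e_i}\big(\eta_0^\omega\,(\varphi\circ T_i^{-1})\big).\tag{17}$$

Indeed, both sides vanish unless $e_i$ is occupied and $0$ is empty. In that case both equal $\omega(\theta_{e_i})$ times $\varphi$, evaluated after the particle at $e_i$ has moved to $0$. With $g_i=\eta_0^\omega\,(\phi_i\circ T_i^{-1})$, it follows that

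$$\phi^\omega=\eta_0^\omega\operatorname{div}\phi+\sum_i(g_i-\tau_{e_i}g_i).\tag{18}$$

We now apply the three rules.

**The functional $y$ is bounded.** Translate each term of $\phi^\omega$ so that its bond becomes $b_1$ or $b_2$. This does not change $Y$, and it produces $\psi_1+\psi_2$, where

$$\psi_i=\eta_0^\omega\phi_i-\tau_{e_i}g_i+\sum_{x\ne0,e_i}\tau_x(\eta_0^\omega\phi_{b_i-x})$$

is $b_i$-odd. Each term of $\psi_i$ is $\eta_x^\omega$ times a function of the occupation variables, with a different $x$ for each term. Given the occupation variables, the angles are independent and $\omega$ has mean zero. So these terms are orthogonal, and

$$E_{\hat\rho}(\psi_1^2+\psi_2^2)=2\rho^{\omega^2}\|\phi\|_\alpha^2 .$$

By (R3), $y$ extends to a bounded linear functional on $\mathcal H$.

**Its values on $\mathcal Z$.** Let $\phi\in\mathcal Z$. We have $E_{\hat\rho}g_i=\rho^\omega\,\nu_\rho(\phi_i)$, and $\rho^\omega$ vanishes at our point. So (18), (R1) and the product rule give

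$$y(\phi)=-\sum_ip_i\,\nu_\alpha(\phi_i)=-\langle\bar p,\phi\rangle_\alpha .\tag{19}$$

**Its values on gradients.** Let $f\in\mathcal C$, $\phi=\operatorname{grad}f$ and $F=\eta_0^\omega f$. Apply (17) to $\varphi=\chi_i\,(f\circ T_i)$, for which $\varphi\circ T_i^{-1}=(1-\xi_{-e_i})f$. This gives

$$-D_{b_i}(\eta_0^\omega\phi_i)=D_{b_i}\big((1-\eta_{e_i})F+(1-\eta_0)\tau_{e_i}F\big)=D_{b_i}F+\tau_{e_i}D_{\{-e_i,0\}}F .$$

The second equality holds because $D_{b_i}$ annihilates multiples of $\eta_0\eta_{e_i}$. For $b\not\ni0$ we have $\eta_0^\omega\phi_b=D_bF$. So $\phi^\omega$ is $LF$ with two of its odd terms translated. By (R2), $y(\operatorname{grad}f)=-E_{\hat\rho}L^aF$.

Bonds avoiding $0$ contribute nothing to $E_{\hat\rho}L^aF$, because $\omega(\theta_0)$ is centred. For $|e|=1$, the jump from $0$ to $e$ contributes $-(e\cdot q)\,\nu_\alpha((1-\xi_e)f)$. The jump from $e$ to $0$ contributes the same amount, by the change of variables $\sigma_{\{0,e\}}$. Hence

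$$y(\operatorname{grad}f)=2\sum_iq_i\,\nu_\alpha\big(\chi_if-(1-\xi_{-e_i})f\big)=-2\langle\bar q,\operatorname{grad}f\rangle_\alpha .\tag{20}$$

**The result.** By continuity, (19) and (20) extend to the two closed subspaces of Proposition 5. Split $\bar e_i=\Pi\bar e_i+(1-\Pi)\bar e_i$ and use (16):

$$Y_{j_i^\omega}=y(\bar e_i)=-d_s(\alpha)\,p_i-2\big(1-\alpha-d_s(\alpha)\big)q_i .$$

Adding $2(1-\alpha)q_i$, we obtain

$$J^\omega=-d_s(\rho)\nabla\rho^\omega+2d_s(\rho)\rho^{\omega\vec\lambda}\qquad\text{at }(t,u).\tag{21}$$

### 7.2. End of the proof

For $\omega=1$, rule (R1) gives $J^1=-\nabla\rho+2(1-\rho)\rho^{\vec\lambda}$. For general $\omega$, apply (21) at $(t,u)$ to $\omega-c$, where $c$ is the number $\rho_t^\omega(u)/\rho_t(u)$. By linearity $J^\omega=J^{\omega-c}+cJ^1$, that is,

$$J^\omega=-d_s(\rho)\nabla\rho^\omega+2d_s(\rho)\rho^{\omega\vec\lambda}+\frac{\rho^\omega}{\rho}\Big(-(1-d_s(\rho))\nabla\rho+2(1-\rho-d_s(\rho))\rho^{\vec\lambda}\Big).\tag{22}$$

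By Lemma 2, this covers almost every point with $\rho>0$.

On $\{\rho=0\}$, rule (R3) gives $J^\omega=0$. Also $\nabla\rho^\omega=0$ almost everywhere there, since the gradient of a Sobolev function vanishes almost everywhere on its zero set. So (22) holds almost everywhere, with $\rho^\omega/\rho$ read as $0$ where $\rho=0$.

It remains to pass to the limit in (4). Taylor's formula and (3) give

$$NZ^N_{j_i^\omega}(\partial_i^NG)-NZ^N_{j_i^\omega}(\partial_iG)\to0\quad\text{in }L^1(\mathbb P).$$

By (6) and Lemma 3, almost surely, for all $H=G\omega$ with $G\in\mathcal G$,

$$\langle\pi_T,H_T\rangle-\langle\pi_0,H_0\rangle=\int_0^T\langle\pi_t,\partial_tH_t\rangle\,dt+\iint\big(\nabla G\cdot J^\omega+G\,E_{\hat\rho}\gamma^\omega\big).$$

Since $c_0$ does not depend on the state of site $0$, we have $E_{\hat\rho}\gamma^\omega=\int\omega\,d\Gamma(\hat\rho)$. Insert (22) and integrate its first term by parts:

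$$-\iint d_s(\rho)\,\nabla G\cdot\nabla\rho^\omega=\iint\rho^\omega\big(d_s(\rho)\Delta G+d_s'(\rho)\,\nabla\rho\cdot\nabla G\big).$$

This is (1) for $H=G\omega$.

Every $H\in C^{1,2,1}$ is a limit of finite sums of such products, uniformly together with $\partial_tH$, $\nabla H$ and $\Delta H$. Since $\rho|B|\le C(1+|\nabla\rho|)$, both sides of (1) pass to this limit. This proves (iv) and completes the proof of the theorem. ∎

## References

[A] G. Allaire, *Homogenization and two-scale convergence*, SIAM J. Math. Anal. 23 (1992).

[BS] K. Bannai and M. Sasada, *Varadhan's decomposition of shift-invariant closed $L^2$-forms for large scale interacting systems on the Euclidean lattice*, arXiv:2111.08934.

[E] C. Erignoux, *Hydrodynamic limit for an active exclusion process*, Mém. Soc. Math. Fr. 169 (2021); arXiv:1608.04937.

[FGW] T. Funaki, C. Gu and H. Wang, *Quantitative homogenization and hydrodynamic limit of nongradient exclusion process*, Comm. Pure Appl. Math. 79 (2026); arXiv:2404.12234.

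[GPV] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988).

[KL] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[KV] C. Kipnis and S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).

[Li] D. Li, *Hydrodynamic limit for an active-passive exclusion process*, arXiv:2501.15862.

[LOV1] C. Landim, S. Olla and S. R. S. Varadhan, *Symmetric simple exclusion process: regularity of the self-diffusion coefficient*, Comm. Math. Phys. 224 (2001).

[LOV2] C. Landim, S. Olla and S. R. S. Varadhan, *Finite-dimensional approximation of the self-diffusion coefficient for the exclusion process*, Ann. Probab. 30 (2002).

[MEJB] J. Mason, C. Erignoux, R. L. Jack and M. Bruna, *Exact hydrodynamics and onset of phase separation for an active exclusion process*, Proc. R. Soc. A 479 (2023); arXiv:2307.11673.

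[N] G. Nguetseng, *A general convergence result for a functional related to the theory of homogenization*, SIAM J. Math. Anal. 20 (1989).

[Q] J. Quastel, *Diffusion of color in the simple exclusion process*, Comm. Pure Appl. Math. 45 (1992).

[S] H. Spohn, *Tracer diffusion in lattice gases*, J. Stat. Phys. 59 (1990).

[V] S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions II*, in Asymptotic Problems in Probability Theory, Pitman Res. Notes Math. 283 (1993).
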